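\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\RN}{\mathbb R^N}
\newcommand{\X}{\mathcal X}
\newcommand{\B}{\mathcal B}
\newcommand{\LL}{\mathcal L}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\bf Sign-changing solutions of the fast diffusion equation.\\
Characterization of eventual positivity\\ and anomalous asymptotic behaviour}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We describe the large time behaviour of sign-changing solutions of $u_t=\Delta(|u|^{m-1}u)$ in $\RN$, for $N\ge2$ and $\frac{N-2}{N}<m<1$. For the porous medium equation, a compactly supported solution with positive mass becomes nonnegative in finite time. We show that this fails throughout the above range, and we find what replaces it.

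For every datum with positive mass that satisfies an integral tail condition, the quotient of the solution by the Barenblatt solution converges on a new length scale $t^\gamma$, much larger than the Barenblatt scale. The limit is either $1$ or a dilation of one universal radial profile, which decreases from $1$ to $-1$. The exponent $\gamma$ is anomalous: it solves a nonlinear eigenvalue problem. It gives the optimal size of the positivity set and the optimal decay of the negative part. We characterize the solutions for which the convergence is uniform in the whole space.

For continuous compactly supported data, outside a threshold case, the behaviour is selected by the sets $\{u_0>0\}$ and $\{u_0<0\}$ alone. If these are two balls of different radii, the solution becomes positive if and only if the positive ball is the larger one, however small the negative mass may be.
\end{abstract}

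\noindent\textbf{Keywords.} Fast diffusion; Sign-changing solutions; Global Harnack principle; Convergence in relative error; Anomalous exponents.

\tableofcontents

\section{Introduction and main results}

This paper is about solutions of either sign of the Cauchy problem for the \emph{Fast Diffusion Equation}
\begin{equation}\label{FDE}\tag{FDE}
u_t=\Delta u^m\quad\text{in }\RN\times(0,\infty),\qquad u(\cdot,0)=u_0 .
\end{equation}
Powers of signed quantities are odd, so that $u^m=|u|^{m-1}u$. We always work in the \emph{good fast diffusion range} and with integrable data:
\begin{equation}\label{range}
N\ge2,\qquad \frac{N-2}{N}<m<1,\qquad u_0\in L^1(\RN).
\end{equation}
The mass $M=\int u_0\,dx$ is then conserved. If $M>0$, the solution approaches in $L^1$ the \emph{Barenblatt solution}
\[
\B_M(x,t)=\Big(\frac{c_*t}{|x|^2+D\,t^{2\beta}}\Big)^{\frac1{1-m}},\qquad
\beta=\frac1{2-N(1-m)},\qquad c_*=\frac{2m}{(1-m)\beta},
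\]
where $D>0$ is fixed by $M$. All these solutions have the same tail, which is the \emph{singular solution}
\[
S(x,t)=\big(c_*t/|x|^2\big)^{\frac1{1-m}} .
\]

Convergence in $L^1$ says little about the negative part $u^-$, whose fate depends on the range of $m$. When $m>1$, Kamin and V\'azquez \cite{KV} proved that a compactly supported solution with $M>0$ is nonnegative after a finite time. When $m=1$ and $u_0$ has compact support, the quotient of $u$ by the Gaussian at $x=2ty$ tends to $\int e^{y\cdot z}u_0(z)\,dz$. Sign changes may then survive at distance of order $t$, with a profile that remembers the whole datum. When $m<1$, \emph{nonnegative} solutions satisfy $u/\B_M\to1$ uniformly in $\RN$ exactly when the datum obeys an integral tail condition \cite{V03,BS}. No comparable theory seems to exist for signed solutions, and we ask:
\begin{equation}\label{Q}\tag{Q}
\begin{array}{c}
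\textit{Does a solution with positive mass become positive?}\\[1mm]
\textit{If not, where does it change sign, and what is the profile of its negative part?}
\end{array}
\end{equation}

\subsection{Main result 1. The anomalous scale and convergence in relative error}

The answer involves a signed companion of the singular solution.

\begin{theorem}[The signed singular solution]\label{thm.profile}
There is exactly one $\gamma=\gamma(N,m)\in\R$ for which $u_t=\Delta u^m$ has a solution in $\{x\ne0,\ t>0\}$ of the form
\[
Z(x,t)=S(x,t)\,\Phi\big(|x|/t^\gamma\big),
\]
with $\Phi^m\in C^2(0,\infty)$, $(\Phi^m)'<0$, $\Phi(0^+)=1$, $\Phi(1)=0$ and $\Phi(\infty)=-1$. The profile $\Phi$ is unique, and $\gamma>\beta$.
\end{theorem}

We put $\Phi(0)=1$. Tails are measured as in \cite{BS,BSS}:
\[
\|f\|_\X:=\sup_{R>0}R^{\frac2{1-m}-N}\int_{|x|>R}|f|\,dx,\qquad
\X:=\{f\in L^1(\RN):\|f\|_\X<\infty\}.
\]
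The next result needs no symmetry and no assumption on the sign changes of the datum.

\begin{theorem}[Universal behaviour at the anomalous scale]\label{thm.universal}
Let $u_0\in\X$ and $M>0$. There exists $\lambda\in(0,\infty]$ such that, for every $L>0$,
\begin{equation}\label{local.conv}
\lim_{t\to\infty}\ \sup_{|x|\le Lt^\gamma}\left|\frac{u(x,t)}{\B_M(x,t)}-\Phi\Big(\frac{|x|}{\lambda t^\gamma}\Big)\right|=0 .
\end{equation}
Moreover there are $c,C>0$ such that, for large $t$, we have $u>0$ in $\{|x|\le ct^\gamma\}$ and
\begin{equation}\label{neg.decay}
\|u^-(t)\|_{L^q(\RN)}\le C\,t^{-\alpha_q},\qquad \alpha_q=\frac{2\gamma-1}{1-m}-\frac{N\gamma}{q},\qquad 1\le q\le\infty .
\end{equation}
\end{theorem}

We say that $u$ is \emph{positive at infinity} if
\[
\liminf_{|x|\to\infty}|x|^{\frac2{1-m}}u(x,t_0)>0\qquad\text{for some }t_0>0,
\]
and \emph{negative at infinity} if $-u$ is positive at infinity. Each property passes to all later times (Lemma \ref{lem.persist}), so they exclude each other.

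\begin{theorem}[Characterization of uniform convergence]\label{thm.char}
Let $u_0\in\X$ and $M>0$.

\smallskip\noindent{\rm (A- Eventual positivity)} The following are equivalent:
\begin{itemize}
\item[\rm(i)] $u$ is positive at infinity;
\item[\rm(ii)] $u(\cdot,t)\ge0$ for some $t>0$;
\item[\rm(iii)] $\|u(t)/\B_M(t)-1\|_{L^\infty(\RN)}\to0$ as $t\to\infty$.
\end{itemize}
{\rm (B- Permanent change of sign)} The solution is negative at infinity if and only if, for some $\lambda\in(0,\infty)$,
\begin{equation}\label{global.conv}
\lim_{t\to\infty}\left\|\frac{u(\cdot,t)}{\B_M(\cdot,t)}-\Phi\Big(\frac{|\cdot|}{\lambda t^\gamma}\Big)\right\|_{L^\infty(\RN)}=0 .
\end{equation}
In this case $|x|/(\lambda t^\gamma)\to1$ uniformly on the nodal set of $u(\cdot,t)$, and for $1\le q\le\infty$
\begin{equation}\label{neg.exact}
\lim_{t\to\infty}t^{\alpha_q}\|u^-(t)\|_{L^q(\RN)}=\lambda^{\frac Nq-\frac2{1-m}}\,\|Z^-(\cdot,1)\|_{L^q(\RN)}\in(0,\infty).
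\end{equation}
\end{theorem}

\begin{remark}
\begin{enumerate}
\item Both cases occur for data in $C_c^\infty(\RN)$, for all $N$ and $m$ in \eqref{range}; see Corollary \ref{cor.geometry}. The radius $t^\gamma$ and the rates \eqref{neg.decay} are therefore optimal.
\item For data that have one sign outside a ball, the condition $u_0\in\X$ is necessary for (iii) and for \eqref{global.conv}; see Section \ref{sec.optimal}.
\item Our upper bound, Theorem \ref{thm.upper}, holds for any mass. It shows that if $u_0\in\X$ and $u$ is positive or negative at infinity, then $\|u(t)\|_{L^\infty}\ge c\,t^{-\alpha_\infty}$ for large $t$, even when $M=0$. We do not identify the asymptotic profile of solutions with zero mass.
\end{enumerate}
\end{remark}

\subsubsection{Relevance of the results and origin of the ideas}

For nonnegative solutions, convergence in relative error is due to V\'azquez \cite{V03}. The two-sided bound by Barenblatt solutions, known as the Global Harnack Principle, is due to Bonforte and V\'azquez \cite{BV}. The optimal class $\X$ was found by Bonforte and Simonov \cite{BS}, and by Bonforte, Simonov and Stan \cite{BSS} for the fast $p$-Laplacian. The results on rates and expansions in \cite{BBDGV,DKM} also concern positive solutions.

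The asymptotic theory of signed solutions in the whole space has mostly been developed for $m>1$; see \cite{KV,BHV,V07}. Sign-changing self-similar solutions were studied in the phase plane by Hulshof \cite{Hu} for $m>1$, and by Bidaut-V\'eron \cite{Bi} for the fast $p$-Laplacian. Theorem \ref{thm.profile} is proved by a shooting argument of the same classical kind. For $m<1$, the closest result that we know is an example of V\'azquez \cite[Proposition 18.35]{V07}: a one-dimensional solution with positive mass that changes sign at all times. A remark in \cite{BSS} recalls it, and reports that in higher dimensions only examples on subdomains, due to King \cite{Ki}, could be found. As far as we know, the scale $t^\gamma$, the convergence results above and the selection principle below are new.

Our starting point is the mechanism of \cite{BSS,BS}. An integral tail condition and a local smoothing effect give a pointwise bound by a time translate of $S$. Since $S$ does not depend on the mass, this bound is asymptotically exact, and it carries convergence from the region $|x|\lesssim t^\beta$ to the whole space. For a signed solution the same argument gives $|u|\le(1+o(1))S$, which leaves two universal tails, $S$ and $-S$. We treat them as the stable states of a bistable equation in the variables $\log|x|$ and $\log t$, and $Z$ is the front between them. These variables are classical in the study of extinction, see \cite{GP}. Our barriers adapt those of Fife and McLeod \cite{FM}, and Section \ref{sec.asymptotics} is close in spirit to the squeezing method of Chen \cite{Ch}. Both need modification, because the equation is singular on the nodal set.

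\subsection{Main result 2. The supports select the sign}

It remains to read the sign at infinity from the datum. A \emph{pattern} is a pair $(P,Q)$ of disjoint bounded open sets, not both empty. A function $u_0\in C_c(\RN)$ has this pattern if $\{u_0>0\}=P$ and $\{u_0<0\}=Q$. When both sets are nonempty, there are smooth such data of any mass. We call a pattern \emph{positive} (respectively \emph{negative}) if \emph{every} datum with that pattern produces a solution which is positive (respectively negative) at infinity. We write
\[
(P,Q)\prec(P',Q')\qquad\text{if}\qquad \overline P\subset P'\quad\text{and}\quad\overline{Q'}\subset Q .
\]

\begin{theorem}[Selection principle]\label{thm.selection}
If $(P,Q)\prec(P',Q')$, then $(P,Q)$ is negative or $(P',Q')$ is positive.
\end{theorem}

\begin{corollary}\label{cor.geometry}
Let $(P,Q)$ be a pattern with $P$ and $Q$ nonempty.
\begin{itemize}
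\item[\rm(i)] Put $d_E(x)=\operatorname{dist}(x,E)-\operatorname{dist}(x,\RN\setminus E)$, and let $P_\eps=\{d_P<\eps\}$ and $Q_\eps=\{d_Q<-\eps\}$. There is $\eps_*\in\R$ such that $(P_\eps,Q_\eps)$ is negative for $\eps<\eps_*$ and positive for $\eps>\eps_*$.
\item[\rm(ii)] If a reflection maps $\overline P$ into $Q$, the pattern is negative. If a reflection maps $\overline Q$ into $P$, it is positive.
\item[\rm(iii)] Let $P$ and $Q$ be balls of radii $R_+$ and $R_-$, and let $u_0$ have this pattern and mass $M>0$. If $R_+>R_-$, then $u$ becomes positive in finite time. If $R_+<R_-$, then $u$ changes sign at all times and satisfies \eqref{global.conv}.
\end{itemize}
\end{corollary}

Since $(P_0,Q_0)=(P,Q)$, every such pattern belongs to a family in which, with at most one exception, Theorem \ref{thm.char} describes all solutions of positive mass uniformly in $\RN$. At the threshold $\eps_*$, Theorem \ref{thm.universal} still applies, but we make no claim on the profile for $|x|\gg t^\gamma$.

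\subsection{Structure of the paper}

Section \ref{sec.prelim} collects known facts and introduces the logarithmic variables. Section \ref{sec.bounds} proves the global bounds that replace the Global Harnack Principle. Theorems \ref{thm.universal} and \ref{thm.char} are proved in Section \ref{sec.asymptotics}, and Section \ref{sec.optimal} shows that the tail condition is needed. Section \ref{sec.selection} proves the selection principle. The Appendix, which is independent of the rest, contains the proof of Theorem \ref{thm.profile}.

\section{Preliminaries}\label{sec.prelim}

We use the positive constants
\[
p=\frac1m,\qquad k=\frac{2m}{1-m},\qquad \kappa=\frac2{1-m}-N=k+2-N,\qquad b=k+\kappa .
\]
Note that $(1-m)\kappa=1/\beta$ and $c_*=k/\beta=(1-m)k\kappa$.

\subsection{Reminder of known results}

By the solution of \eqref{FDE} we mean the one given by the $L^1$ semigroup, $u(t)=T_tu_0$.

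\smallskip\noindent$\bullet$ \emph{The semigroup} \cite{BC,HP,V07}. The maps $T_t$ are odd, order preserving contractions of $L^1(\RN)$ that conserve the mass, and $u\in C([0,\infty);L^1(\RN))$. They commute with isometries and with the scalings of the equation. In particular $-T_tu_0^-\le u(t)\le T_tu_0^+$.

\smallskip\noindent$\bullet$ \emph{Local smoothing} \cite{HP}. The estimate of Herrero and Pierre, applied to $T_tu_0^\pm$, gives for all $x\in\RN$ and $d,t>0$
\begin{equation}\label{smoothing}
u^\pm(x,t)\le C_0\,t^{-N\beta}\Big(\int_{B_d(x)}u_0^\pm\Big)^{2\beta}+C_0\Big(\frac t{d^2}\Big)^{\frac1{1-m}},\qquad C_0=C_0(N,m).
\end{equation}
Letting $d\to\infty$ we get $\|u(t)\|_{L^\infty}\le C_0t^{-N\beta}\|u_0\|_{L^1}^{2\beta}$.

\smallskip\noindent$\bullet$ \emph{Regularity} \cite{DB,Sa,V07}. A family of solutions that is uniformly bounded on an open set is equicontinuous on its compact subsets. If $u_0$ is bounded and continuous, then $u$ is continuous up to $t=0$. The energy estimate gives $\partial_t u^{(m+1)/2}\in L^2_{\rm loc}$ for $t>0$. Since $u$ is bounded there and $m<1$, it follows that $u_t=\Delta u^m\in L^2_{\rm loc}$.

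\smallskip\noindent$\bullet$ \emph{Nonnegative solutions} \cite{HP,FK,V03}. If $u_0\ge0$ and $M>0$, then $u>0$ for $t>0$, and $\|u(t)-\B_M(t)\|_{L^1}\to0$ as $t\to\infty$.

\subsection{Comparison and convergence at the Barenblatt scale}

The two lemmas of this subsection follow standard lines, and we include their proofs for completeness. Let $\chi\in C_c^\infty(\RN;[0,1])$ and $\chi_R(x)=\chi(x/R)^\ell$, where $\ell\ge2/(1-m)$ is an integer. Then $|\Delta\chi_R|\le CR^{-2}\chi_R^m$, and H\"older's inequality gives, for $g\ge0$,
\begin{equation}\label{cutoff}
\int g^m|\Delta\chi_R|\,dx\le CR^{-1/\beta}\Big(\int g\,\chi_R\,dx\Big)^m .
\end{equation}

\begin{lemma}[Comparison]\label{lem.comp}
Let $E$ be relatively open in the strip $\RN\times(t_0,t_1]$. Let $u_1,u_2\in C(E)$ satisfy $\partial_tu_i,\Delta u_i^m\in L^1_{\rm loc}$ and
$\partial_tu_1-\Delta u_1^m\le\partial_tu_2-\Delta u_2^m$ a.e.\ in $E$. Let $w=(u_1-u_2)^+$, extended by zero. If $w$ vanishes near every point of the strip outside $E$, and $w(t)\to0$ in $L^1_{\rm loc}(\RN)$ as $t\downarrow t_0$, then $w\equiv0$.
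\end{lemma}

\begin{proof}
Extend $(u_1^m-u_2^m)^+$ by zero; it is at most $2w^m$. By Kato's inequality, $w_t\le\Delta(u_1^m-u_2^m)^+$ in the strip. Take $\chi=1$ on $B_1$ and $Y(t)=\int w\chi_R$. By \eqref{cutoff}, $Y'\le CR^{-1/\beta}Y^m$, so $Y(t)^{1-m}\le CR^{-1/\beta}(t-t_0)$. Now let $R\to\infty$.
\end{proof}

In every application the inequality $u_1<u_2$ will be strict on the lateral boundary of $E$.

\begin{lemma}\label{lem.inner}
If $M>0$, then $u/\B_M\to1$ as $t\to\infty$, uniformly in $\{|x|\le Lt^\beta\}$, for every $L>0$.
\end{lemma}

\begin{proof}
The masses $\int u^\pm(t)$ are nonincreasing. Call their limits $M_\pm$, so that $M_+\ge M>0$. The solutions $u_a(x,t)=a^{N\beta}u(a^\beta x,at)$ are locally bounded and equicontinuous for $t>0$. They are dominated by the rescalings of $T_t|u_0|$, which converge in $L^1$ as $a\to\infty$. Hence, along a sequence $a\to\infty$, we have $u_a(1)\to g_1$ and $u_a(2)\to g_2=T_1g_1$ in $L^1$, with $\int g_i^\pm=M_\pm$. Now $g_2^+\le T_1g_1^+$, and both sides have integral $M_+$. Therefore $g_2^+=T_1g_1^+>0$, and $M_-=0$.

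Comparing $u$ in $L^1$ with the nonnegative solution that starts from $u^+(t_0)$ at time $t_0$, we find
\[
\limsup_{t\to\infty}\|u(t)-\B_M(t)\|_{L^1}\le2\|u^-(t_0)\|_{L^1},
\]
which tends to zero as $t_0\to\infty$. So $u_a(1)\to\B_M(1)$ in $L^1$, and locally uniformly by equicontinuity.
\end{proof}

\subsection{Logarithmic variables}

For $x\neq0$ and $t>0$ we set
\[
s=\log|x|,\qquad\theta=\frac x{|x|},\qquad\tau=\log t,\qquad V(s,\theta,\tau)=\Big(\frac{u(x,t)}{S(x,t)}\Big)^m .
\]
Since $\Delta(|x|^{-k}V)=|x|^{-k-2}(V_{ss}-bV_s+\Delta_\theta V+k\kappa V)$, we have $u_t-\Delta u^m=\frac S{c_*t}\LL V$, where
\begin{equation}\label{operator}
\begin{gathered}
\LL V=a(V)V_\tau-V_{ss}+bV_s-\Delta_\theta V-f(V),\\
a(V)=c_*p|V|^{p-1},\qquad f(V)=k\kappa\,(V-V^p).
\end{gathered}
\end{equation}
The zeros of $f$ are $0$ and $\pm1$, with $f'(0)>0>f'(\pm1)$. The Barenblatt solution becomes $V_\B(s-\beta\tau)$, where $V_\B(r)=(1+De^{-2r})^{-k/2}$ increases from $0$ to $1$. The solution $Z$ becomes $\phi(\xi)$, where
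\[
\xi=s-\gamma\tau,\qquad\phi(\xi)=\Phi(e^\xi)^m,
\]
and the conditions of Theorem \ref{thm.profile} read
\begin{equation}\label{ode}
\phi''+\big(\gamma a(\phi)-b\big)\phi'+f(\phi)=0,\qquad\phi'<0,\qquad\phi(\mp\infty)=\pm1,\qquad\phi(0)=0 .
\end{equation}
We also have $\phi'(\pm\infty)=0$; see the Appendix. The \emph{outer region} is
\[
\Sigma_\tau=\big\{(s,\theta):\ s\ge\tfrac12(\beta+\gamma)\tau\big\}.
\]
From now on $o(1)$ denotes a function of $\tau$ alone that tends to zero as $\tau\to\infty$. Since $\gamma>\beta$, we have $S/\B_M\to1$ uniformly on $\Sigma_\tau$.

\section{Global upper and lower bounds}\label{sec.bounds}

In the outer region the solution can be compared with dilations of $Z$, that is, with translates of $\phi$.

\begin{theorem}[Upper bound]\label{thm.upper}
Let $u_0\in\X$ have any mass, and let $u$ be negative at infinity. Then there is $h\in\R$ such that $V\le\phi(\xi-h)+o(1)$ on $\Sigma_\tau$.
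\end{theorem}

\begin{theorem}[Lower bound]\label{thm.lower}
Let $u_0\in\X$ and $M>0$. Then there is $h\in\R$ such that $V\ge\phi(\xi-h)-o(1)$ on $\Sigma_\tau$. Moreover,
\begin{equation}\label{intermediate}
u/\B_M\to1\quad\text{uniformly in }\{|x|\le t^{(\beta+\gamma)/2}\}\quad\text{as }t\to\infty .
\end{equation}
\end{theorem}

The proofs need three auxiliary results. The first one, taken from \cite{BSS,BS}, is where the tail condition enters.

\begin{lemma}\label{lem.tail}
If $u_0\in\X$, there is $t_*>0$ such that $|u(x,t)|\le S(x,t+t_*)$ for $t\ge1$. In particular $|V|\le1+o(1)$ everywhere.
\end{lemma}

\begin{proof}
Use \eqref{smoothing} with $t=1$ and $d=|x|/2$. Since $2\beta\kappa=2/(1-m)$, for $t_*$ large we get
\[
|u(x,1)|\le C\big(\|u_0\|_\X^{2\beta}+1\big)|x|^{-\frac2{1-m}}\le S(x,1+t_*).
\]
As $u$ is bounded for $t\ge1$ and $S$ is infinite at the origin, Lemma \ref{lem.comp} applies to $\pm u$ and $S(x,t+t_*)$ in $\{x\ne0\}$.
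\end{proof}

The second one says that a negative tail is never erased, whatever the solution does in a bounded region.

\begin{lemma}[Persistence of the tail]\label{lem.persist}
Let $t_0,t_1>0$, and let $u(x,t_0)\le-S(x,t_1)$ for $|x|\ge R$. Then
\[
\limsup_{|x|\to\infty}\frac{u(x,t)}{S(x,t-t_0+t_1)}\le-1\qquad\text{for all }t\ge t_0 .
\]
\end{lemma}

\begin{proof}
Choose $H\in C^\infty(\R)$ with $H'<0$, $H(0)=0$, $H''(0)<bH'(0)$, and $H(y)=e^{-y}-1$ for $|y|\ge1$. For $c>0$ and $s_0\in\R$,
\[
\LL\big[H(s-c\tau-s_0)\big]=c\,a(H)|H'|-\big(H''-bH'+f(H)\big).
\]
The last bracket is negative in a neighbourhood of $y=0$. Outside this neighbourhood, $a(H)$ has a positive lower bound. There the bracket is at most $C|H'|$, because $f(H)\le0$ for large $|y|$. So for large $c$ the function
\[
\overline u(x,t)=S(x,t)\,H(\log|x|-c\log t-s_0)^p
\]
is a supersolution in $\{x\ne0\}$. It exceeds $-S$ and tends to $+\infty$ at the origin. For $s_0$ large we also have $\overline u(x,t_1)\ge\sup u(\cdot,t_0)$ when $|x|\le R$. Lemma \ref{lem.comp} gives $u(x,t)\le\overline u(x,t-t_0+t_1)$, and the claim follows from $H(\infty)=-1$.
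\end{proof}

The third one provides barriers close to the front. In \cite{FM}, the error created by adding a small function to the front is absorbed by a shift of the front. Here a shift has no effect at $V=0$, since $a(0)=0$. We therefore switch the perturbation off near the zero of $\phi$. Fix $\eta\in C^\infty(\R;[0,1])$ with $\eta=0$ on $[-1,1]$ and $\eta=1$ outside $(-2,2)$.

\begin{proposition}\label{prop.barrier}
There are $\nu,K,\delta_0>0$, depending only on $N$ and $m$, and for each $\delta\in(0,\delta_0]$ a number $L_\delta\ge2$, such that
\begin{equation}\label{ends}
\begin{aligned}
&\phi-\delta\eta\le1-\delta\ \text{ on }\R,&\qquad&\phi-\delta\eta\le-1-\tfrac\delta2\ \text{ on }[L_\delta,\infty),\\
&\phi+\delta\eta\ge-1+\delta\ \text{ on }\R,&&\phi+\delta\eta\ge1+\tfrac\delta2\ \text{ on }(-\infty,-L_\delta],
\end{aligned}
\end{equation}
and the following holds. Let $\tau_0,h,R\in\R$ satisfy
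\begin{equation}\label{admissible}
(\gamma-\beta)\tau_0+h\ge R+L_\delta+1,
\end{equation}
let $V$ correspond to a solution of \eqref{FDE}, and set
\[
G=\{\tau\ge\tau_0,\ s\ge\beta\tau+R\},\qquad z(s,\tau)=\delta\big(e^{-\nu(\tau-\tau_0)}+e^{-\nu(s-\beta\tau-R)}\big).
\]
\begin{itemize}
\item[\rm(a)] If $V>1-\delta$ on $G\cap\{s=\beta\tau+R\}$ and $V\ge(\phi-\delta\eta)(\xi-h)$ on $G\cap\{\tau=\tau_0\}$, then $V\ge\phi(\xi-h+K\delta)-z$ in $G$.
\item[\rm(b)] If $V<1+\frac\delta2$ on $G\cap\{s=\beta\tau+R\}$ and $V\le(\phi+\delta\eta)(\xi-h)$ on $G\cap\{\tau=\tau_0\}$, then $V\le\phi(\xi-h-K\delta)+z$ in $G$.
\end{itemize}
\end{proposition}

Observe that $z\le o(1)$ on $\Sigma_\tau$.

\begin{proof}
We shall choose $L\ge2$ and $\nu\in(0,1]$ first, then $K$, and finally $\delta_0\le1/K$. We require $-1+\delta_0\le\phi(2)$ and $\phi(-2)\le1-\delta_0$. We take $L_\delta\ge L$ such that $|\phi(y)|\ge1-\delta/2$ for $|y|\ge L_\delta$. These choices give \eqref{ends}. Put $\nu'=\nu\min\{1,\gamma-\beta\}$ and
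\[
\zeta(\tau)=K\delta\big(1-e^{-\nu'(\tau-\tau_0)}\big),\qquad y_\pm=\xi-h\mp\zeta(\tau),\qquad V_\pm=\phi(y_\pm)\pm\eta(y_\pm)\,z .
\]
In $G$ we have $0\le\zeta\le1$, $0\le\zeta'\le1$, $z\le2\delta$ and $|z_\tau|+|z_s|+|z_{ss}|\le C\nu z$.

\smallskip\noindent Step I. \emph{$\LL V_-\le0\le\LL V_+$ in $G$.} Write $y=y_\pm$ and $g=\eta(y)z$. Using \eqref{ode},
\begin{equation}\label{LV}
\begin{split}
\pm\LL V_\pm={}&a(V_\pm)\,\zeta'|\phi'|\ \pm\ \big(f(\phi)-f(V_\pm)\big)\ \pm\ \gamma|\phi'|\big(a(V_\pm)-a(\phi)\big)\\
&+a(V_\pm)g_\tau-g_{ss}+bg_s .
\end{split}
\end{equation}
If $|y|\le1$, only the first term is present, and it is nonnegative.

If $|y|\ge L$, then $g=z$. For $L$ large and $\delta_0$ small, $\phi$ and $V_\pm$ lie in a neighbourhood of $1$ or of $-1$ in which $f'\le f'(1)/2<0$ and $a$ is Lipschitz. Hence
\[
\pm\LL V_\pm\ge z\big(\tfrac12|f'(1)|-C|\phi'(y)|-C\nu\big)\ge0,
\]
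once $L$ is large and $\nu$ is small. This fixes $L$ and $\nu$.

If $1\le|y|\le L$, then $|\phi|$ and $|\phi'|$ have positive lower bounds, and so has $|V_\pm|$ for small $\delta_0$. Thus \eqref{LV} is at least $c\zeta'-Cz$, with $c,C>0$ independent of $K$ and $\delta$. By \eqref{admissible}, in this region
\[
s-\beta\tau-R=\xi+(\gamma-\beta)\tau-R\ge(\gamma-\beta)(\tau-\tau_0).
\]
So $z\le2\delta e^{-\nu'(\tau-\tau_0)}=2\zeta'/(K\nu')$, and it suffices to take $K$ large.

\smallskip\noindent Step II. \emph{Comparison.} At $\tau=\tau_0$ we have $y_\pm=\xi-h$ and $z\ge\delta$. So $V_-\le V$ there in case (a), and $V\le V_+$ in case (b). On $s=\beta\tau+R$ we have $y_\pm\le-L_\delta$ by \eqref{admissible}, and again $z\ge\delta$. Hence $V_-\le1-\delta$ and $V_+\ge1+\delta/2$ there. Lemma \ref{lem.comp}, applied to $u$ and $SV_\pm^p$, gives $V\ge V_-$ in case (a) and $V\le V_+$ in case (b). The conclusions follow because $\zeta\le K\delta$ and $\phi$ is decreasing.
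\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.upper}]
Take $\delta=\delta_0$ and $R=0$. By Lemmas \ref{lem.tail} and \ref{lem.persist} there are $\tau_0$ and $s_1$ such that $|V|<1+\delta/2$ for $\tau\ge\tau_0$, and $V(s,\theta,\tau_0)\le-1+\delta$ for $s\ge s_1$. Choose $h$ so large that \eqref{admissible} holds and $s_1-\gamma\tau_0-h\le-L_\delta$. The second line of \eqref{ends} gives $V\le(\phi+\delta\eta)(\xi-h)$ at $\tau=\tau_0$. Proposition \ref{prop.barrier}(b) yields the bound, with $h+K\delta$ in place of $h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.lower}]
Take $\delta=\delta_0$, and $R$ with $V_\B(R)>1-\delta/2$. By Lemmas \ref{lem.inner} and \ref{lem.tail} there is $\tau_0$ such that, for $\tau\ge\tau_0$,
\[
V>1-\delta\quad\text{if }R\le s-\beta\tau\le R+2L_\delta+1,\qquad V>-1-\tfrac\delta2\quad\text{everywhere}.
\]
Define $h$ by equality in \eqref{admissible}. At time $\tau_0$ the above interval is $-L_\delta-1\le\xi-h\le L_\delta$. By the first line of \eqref{ends}, the hypotheses of Proposition \ref{prop.barrier}(a) hold. So $V\ge\phi(\xi-h+K\delta)-z$ in $G$, which proves the first assertion.

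Now let $R'>R$. In the region $\beta\tau+R'\le s\le(\beta+\gamma)\tau/2$ we have $\xi\le-(\gamma-\beta)\tau/2$, and therefore
\[
1-\delta e^{-\nu(R'-R)}-o(1)\le V\le1+o(1),\qquad V_\B(R')\le V_\B(s-\beta\tau)\le1 .
\]
Recall that $(u/\B_M)^m=V/V_\B$, and that Lemma \ref{lem.inner} covers $s\le\beta\tau+R'$. Letting $\tau\to\infty$ and then $R'\to\infty$, we obtain \eqref{intermediate}.
\end{proof}

\section{Large time behaviour: proofs of Theorems \ref{thm.universal} and \ref{thm.char}}\label{sec.asymptotics}

We move the front in Theorem \ref{thm.lower} as far out as possible, and show that the solution must converge to the extremal one. For this we need a strong comparison principle that holds across the nodal set. Its proof follows Nirenberg's barrier argument \cite{Ni}, but the barrier is inserted in the phase of the front instead of being added to it. Write $Z_h=S\,\phi(\xi-h)^p$.

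\begin{lemma}\label{lem.strong}
Let $u_j$ be solutions that converge to $U$ locally uniformly in $\{x\ne0,\ t>0\}$, and suppose that $U\ge Z_h$. Then either $U(\cdot,1)\equiv Z_h(\cdot,1)$, or $U(x,1)>Z_h(x,1)$ for all $x\neq0$.
\end{lemma}

\begin{proof}
Suppose that $U(x_0,1)>Z_h(x_0,1)$, and put $d=|x_0|/2$. Choose $0<r<\min\{d,1\}/2$ with $U>Z_h$ on $\overline B_r(x_0)\times[1-r,1]$. Set
\[
\varrho=|x-x_0|+\frac dr(1-t),\qquad E=\{|x-x_0|>r,\ \varrho<d,\ t\le1\},\qquad\psi=e^{-A\varrho}-e^{-Ad/2},
\]
so that $E\subset B_d(x_0)\times(1-r,1]$. The function $F(x,t,\sigma)=S^m\phi(\xi-h-\sigma)$ is of class $C^2$. It solves $(F^p)_t=\Delta F$ for each fixed $\sigma$, and $F_\sigma>0$. Let $v=F(x,t,\eps\psi(x,t))$, where $A\ge1$ and $0<\eps\le1/A$. In $E$,
\[
\begin{split}
(v^p)_t-\Delta v&=\eps F_\sigma\big(p|v|^{p-1}\psi_t-\Delta\psi\big)-2\eps\nabla F_\sigma\cdot\nabla\psi-\eps^2F_{\sigma\sigma}|\nabla\psi|^2\\
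&\le\eps F_\sigma\,e^{-A\varrho}\,(CA-A^2),
\end{split}
\]
with $C$ independent of $A$ and $\eps$. Fix $A>C$, so that $v^p$ is a subsolution.

Where $\varrho=d$ we have $\psi<0$, hence $v^p<Z_h\le U$. Where $|x-x_0|=r$ we have $v^p<U$ if $\eps$ is small. The lateral boundary of $E$ is compact, so $v^p<u_j$ on it for large $j$. Also, $E$ has no points with $t$ close to $1-r$. Lemma \ref{lem.comp} gives $v^p\le u_j$ in $E$, and thus $v^p\le U$.

At $t=1$ we have $\psi>0$ for $|x-x_0|<d/2$. So the set $\{x\ne0:U(x,1)>Z_h(x,1)\}$ contains the ball $B_{|x_0|/4}(x_0)$ whenever it contains $x_0$. It is therefore open and closed in the connected set $\RN\setminus\{0\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.universal}]
Step 1. \emph{The extremal front.} Let
\[
I=\{h\in\R:\ V\ge\phi(\xi-h)-o(1)\text{ on }\Sigma_\tau\},\qquad h^*=\sup I,\qquad\lambda=e^{h^*}.
\]
By Theorem \ref{thm.lower}, $I$ is not empty. If $h^*=\infty$, then Lemma \ref{lem.tail} shows that $V\to1$ uniformly on $\Sigma_\tau\cap\{\xi\le\log L\}$. Together with \eqref{intermediate}, this is \eqref{local.conv} with $\lambda=\infty$. Assume from now on that $h^*<\infty$, and write $y=\xi-h^*$. Since $\phi$ is Lipschitz, $h^*\in I$.

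\smallskip\noindent Step 2. \emph{Rescaling.} Let $t_j=e^{\tau_j}\to\infty$. The solutions
\[
u_j(x,t)=t_j^{\frac{2\gamma-1}{1-m}}\,u(t_j^\gamma x,t_jt)
\]
correspond to $V(s+\gamma\tau_j,\theta,\tau+\tau_j)$, a translation that leaves $\xi$ unchanged. By Lemma \ref{lem.tail} they are locally uniformly bounded in $\{x\ne0,\ t>0\}$. So a subsequence converges there, locally uniformly, to some $U$, and $U\ge Z_{h^*}$ because $h^*\in I$.

\smallskip\noindent Step 3. \emph{Identification of the limit.} We claim that $U(\cdot,1)=Z_{h^*}(\cdot,1)$. Otherwise, by Lemma \ref{lem.strong}, the inequality is strict at every $x\ne0$. Take $L'\ge3$ such that $|\phi'(y)|\le1/(4K)$ for $|y|\ge L'-1$. By compactness there is $\eps\in(0,1)$, with $\delta:=\eps/(2K)\le\delta_0$, such that for large $j$
\[
V\ge\phi(y-\eps)\qquad\text{at }\tau=\tau_j,\quad|y|\le L' .
\]
On $\Sigma_{\tau_j}\cap\{|y|\ge L'\}$ we have $\eta(y-\eps)=1$ and, for large $j$,
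\[
V\ge\phi(y)-\frac\delta2\ge\phi(y-\eps)-\frac\eps{4K}-\frac\delta2=\phi(y-\eps)-\delta .
\]
Finally choose $R$ with $V_\B(R)>1-\delta/2$. By \eqref{intermediate}, $V>1-\delta$ for $\beta\tau+R\le s\le(\beta+\gamma)\tau/2$ and all large $\tau$.

These three bounds and \eqref{ends} give the hypotheses of Proposition \ref{prop.barrier}(a), with $h=h^*+\eps$ and $\tau_0=\tau_j$. Condition \eqref{admissible} holds for large $j$ since $\gamma>\beta$. We conclude that $h^*+\eps-K\delta=h^*+\eps/2$ belongs to $I$. This is a contradiction, and the claim is proved.

\smallskip\noindent Step 4. \emph{Conclusion.} The sequence $t_j$ was arbitrary, so $V-\phi(y)\to0$ uniformly for bounded $y$. On the part of $\Sigma_\tau$ where $y$ is very negative, we use $\phi(y)-o(1)\le V\le1+o(1)$ and $\phi(-\infty)=1$. Outside $\Sigma_\tau$ we use \eqref{intermediate}. This proves \eqref{local.conv}.

Whether or not $\lambda$ is finite, \eqref{local.conv} gives $u>0$ in $\{|x|\le ct^\gamma\}$ for any $c<\lambda$ and large $t$. Outside this ball $u^-\le S(x,t+t_*)$, and \eqref{neg.decay} follows by integration.
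\end{proof}

For the proof of Theorem \ref{thm.char} we record the simplest criterion for the sign at infinity.

\begin{lemma}\label{lem.shell}
Let $u_0\in L^1(\RN)$ be bounded and continuous, with $u_0<0$ on $\{|x|=R\}$ and $u_0\le0$ on $\{|x|\ge R\}$, for some $R>0$. Then $u$ is negative at infinity.
\end{lemma}

\begin{proof}
For small $t>0$ we have $u<-S$ on $\{|x|=R\}$, by continuity. Lemma \ref{lem.comp} in $\{|x|>R\}$ gives $u\le-S$ there, for these times.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.char}]
(A) Assume (i). Theorem \ref{thm.upper}, applied to $-u$, and Lemma \ref{lem.tail} give
\[
-\phi(\xi-h)-o(1)\le V\le1+o(1)\qquad\text{on }\Sigma_\tau .
\]
So $V$ is as close to $1$ as we wish when $\xi$ and $\tau$ are large. This forces $\lambda=\infty$ in \eqref{local.conv}, and it extends the convergence to all of $\RN$. Hence (iii) holds. Clearly (iii) implies (ii). If (ii) holds, then $u(\cdot,t_1)$ is positive, bounded and continuous at a later time $t_1$. Lemma \ref{lem.shell}, applied to the datum $-u(\cdot,t_1)$, gives (i).

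(B) If $u$ is negative at infinity, the same two results give
\[
-1-o(1)\le V\le\phi(\xi-h)+o(1)\qquad\text{on }\Sigma_\tau .
\]
Now $V$ is close to $-1$ for large $\xi$ and $\tau$. This forces $\lambda<\infty$ and turns \eqref{local.conv} into \eqref{global.conv}. Conversely, \eqref{global.conv} at one large time shows that $u$ is negative at infinity, since $\Phi(\infty)=-1$.

The location of the nodal set follows from \eqref{global.conv} and the strict monotonicity of $\Phi$. Finally, the functions
\[
x\longmapsto\lambda^{\frac2{1-m}}\,t^{\frac{2\gamma-1}{1-m}}\,u^-(\lambda t^\gamma x,t)
\]
vanish on $B_{1/2}$ for large $t$, and elsewhere they differ from $Z^-(x,1)$ by at most $o(1)S(x,1)$. They therefore converge to $Z^-(\cdot,1)$ in every $L^q$, which is \eqref{neg.exact}.
\end{proof}

\section{Optimality of the tail condition}\label{sec.optimal}

When no cancellation can take place near infinity, the tail condition propagates backwards in time, as it does for nonnegative solutions \cite{BS,BSS}.

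\begin{proposition}
Let $u_0\in L^1(\RN)$ have one sign outside a ball. If $|u(x,t_1)|\le C|x|^{-\frac2{1-m}}$ for some $t_1>0$, then $u_0\in\X$.
\end{proposition}

\begin{proof}
We may assume that $u_0\le0$ outside a ball. Take $\chi$ supported in $\{1/2\le|x|\le4\}$ and equal to $1$ on $\{1\le|x|\le2\}$. For large $R$, estimate \eqref{smoothing} with $d=R/4$ gives $u\le A_R:=CR^{-2/(1-m)}$ on the support of $\chi_R$, for $t\le t_1$. Hence $|u|\le2A_R-u$ there. By \eqref{cutoff}, the function $Y(t)=\int(2A_R-u)\chi_R$ satisfies $|Y'|\le CR^{-1/\beta}Y^m$. Moreover $Y(t_1)\le CR^{-\kappa}$. Since $1/\beta=(1-m)\kappa$,
\[
\int_{R\le|x|\le2R}|u_0|\,dx\le Y(0)\le\big(Y(t_1)^{1-m}+CR^{-1/\beta}\big)^{\frac1{1-m}}\le CR^{-\kappa}.
\]
Summing over dyadic annuli, we obtain $u_0\in\X$.
\end{proof}

In particular, for a datum as in Lemma \ref{lem.shell} with $M>0$, the convergence \eqref{global.conv} holds if and only if $u_0\in\X$.

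\section{The sign at infinity: proof of Theorem \ref{thm.selection}}\label{sec.selection}

By Lemma \ref{lem.persist}, it is enough to find the sign of the tail at very small times. We do so by comparison with separable solutions $t^{1/(1-m)}v(x)^p$, where
\begin{equation}\label{elliptic}
\Delta v=\tfrac1{1-m}\,v^p .
\end{equation}
In logarithmic variables these become $V=c_*^{-k/2}|x|^kv$, which solves $\LL V=0$ and does not depend on $\tau$. The main tool is the following alternative. Step 1 of its proof is the energy argument of V\'eron \cite{Ve}; see also \cite{CMV}.

\begin{proposition}\label{prop.elliptic}
Let $v_1<v_2$ be classical solutions of \eqref{elliptic} in $\{|x|\ge R\}$. Then $V_1\to-1$ or $V_2\to1$ as $s\to\infty$, uniformly in $\theta$.
\end{proposition}

\begin{proof}
Step 1. \emph{Limits at infinity.} By the Keller--Osserman estimate \cite{Ke,Os}, a solution of \eqref{elliptic} in $B_d(x)$ satisfies $|v(x)|\le C(N,m)d^{-k}$. So each $V=V_i$ is bounded, and by elliptic estimates it is bounded in $C^{2,\alpha}$ for large $s$. With $\mathcal F(V)=\int_0^Vf$,
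\[
\frac d{ds}\int_{\mathbb S^{N-1}}\Big(\tfrac12|V_s|^2-\tfrac12|\nabla_\theta V|^2+\mathcal F(V)\Big)d\theta=b\int_{\mathbb S^{N-1}}|V_s|^2\,d\theta .
\]
Since $b>0$, the function $V_s$ is square integrable near $s=\infty$. Thus every sequence $s_j\to\infty$ has a subsequence along which $V_i(s_j,\cdot)\to\omega_i$ uniformly, for $i=1,2$, where $\omega_1\le\omega_2$ and
\begin{equation}\label{sphere}
\Delta_\theta\omega_i+f(\omega_i)=0\quad\text{on }\mathbb S^{N-1}.
\end{equation}
Evaluating \eqref{sphere} at a maximum and at a minimum, we see that its only positive solution is $1$ and its only negative solution is $-1$. The set of limits of $V_i(s,\cdot)$ is connected in $C(\mathbb S^{N-1})$. So if it contains $1$ or $-1$, it reduces to that point. It is therefore enough to find one pair of limits with $\omega_1\equiv-1$ or $\omega_2\equiv1$.

\smallskip\noindent Step 2. \emph{Distinct limits.} Suppose that $\omega_1\not\equiv\omega_2$, so that $\int\omega_1<\int\omega_2$. By the strong maximum principle, for any $O\in SO(N)$ the inequality $\omega_1\circ O\le\omega_2$ implies $\omega_1\circ O<\omega_2$. The set of such rotations is thus open and closed, and it contains the identity. Hence it is all of $SO(N)$, and $\max\omega_1<\min\omega_2$. Then $\omega_1<0$ or $\omega_2>0$, which means $\omega_1\equiv-1$ or $\omega_2\equiv1$.

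\smallskip\noindent Step 3. \emph{Equal limits.} Suppose that $\omega_1\equiv\omega_2=:\omega$. For $O$ close to the identity we have $v_1\circ O\le v_2$ on $\{|x|=R\}$. Both functions vanish at infinity, so the maximum principle extends the inequality to $\{|x|\ge R\}$. In the limit $\omega\circ O\le\omega$, with equality because the integrals agree. These rotations generate $SO(N)$, so $\omega$ is one of the constants $0,\pm1$.

\smallskip\noindent Step 4. \emph{The limits cannot always vanish.} The only case left is that $V_1$ and $V_2$ both tend to $0$. Then $g(s)=\int(V_2-V_1)\,d\theta$ is positive and tends to $0$. As $f'(0)>0$, for large $s$
\[
g''-bg'=-\int_{\mathbb S^{N-1}}\big(f(V_2)-f(V_1)\big)\,d\theta<0 .
\]
So $e^{-bs}g'$ is strictly decreasing, and its limit is $0$ because $g'$ is bounded. Hence $g'>0$ for large $s$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.selection}]
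The compact sets $\overline P$ and $\overline{Q'}$ are disjoint, because $\overline{Q'}\subset Q$. So there are disjoint compact sets $K_\pm$ with smooth boundary, not both empty, such that
\[
\overline P\subset\operatorname{int}K_+,\quad K_+\subset P',\qquad\overline{Q'}\subset\operatorname{int}K_-,\quad K_-\subset Q .
\]
Let $\Omega=\RN\setminus(K_+\cup K_-)$. Take $d>0$ smaller than $\operatorname{dist}(\partial K_+,P)$ and $\operatorname{dist}(\partial K_-,Q')$. Take $n>0$ with $n^p>C_0d^{-2/(1-m)}$, where $C_0$ is the constant in \eqref{smoothing}. Let $v_1,v_2$ be bounded solutions of \eqref{elliptic} in $\Omega$ with
\[
v_1=n,\quad v_2=n+1\quad\text{on }\partial K_+,\qquad v_1=-n-1,\quad v_2=-n\quad\text{on }\partial K_- .
\]
They exist because the constants $\pm(n+1)$ are a supersolution and a subsolution. They vanish at infinity by the Keller--Osserman estimate, so $v_1<v_2$ by the strong maximum principle. Proposition \ref{prop.elliptic} applies to them outside a large ball. Note that they depend only on the two patterns.

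Suppose that $V_1\to-1$, and let $u_0$ be any datum with pattern $(P,Q)$. Put $U_1=t^{1/(1-m)}v_1^p$. On $\partial K_+$, estimate \eqref{smoothing} gives $u\le C_0(t/d^2)^{1/(1-m)}<U_1$. On the compact set $\partial K_-\subset Q$ we have $u_0<0$, so $u<U_1$ there for small $t$. In $\Omega$ we have $u_0\le0=U_1(\cdot,0)$. By Lemma \ref{lem.comp}, $u\le U_1$ in $\Omega$ for small $t$. Since $U_1/S\to-1$ at infinity, $u$ is negative at infinity. So the pattern $(P,Q)$ is negative.

Suppose instead that $V_2\to1$, and let $u_0$ have pattern $(P',Q')$. Put $U_2=t^{1/(1-m)}v_2^p$. Then $u>U_2$ on $\partial K_-$ by \eqref{smoothing}, and $u>U_2$ on $\partial K_+\subset P'$ for small $t$. Also $u_0\ge0$ in $\Omega$. So $u\ge U_2$ in $\Omega$ for small $t$, and $(P',Q')$ is positive.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor.geometry}]
(i) Since $d_P$ and $d_Q$ are continuous, $(P_\eps,Q_\eps)\prec(P_{\eps'},Q_{\eps'})$ for $\eps<\eps'$. Let $\eps_*$ be the infimum of the values of $\eps$ for which the pattern is not negative. The patterns with $\eps<\eps_*$ are negative by definition, and those with $\eps>\eps_*$ are positive by Theorem \ref{thm.selection}. For large $\eps$ the set $Q_\eps$ is empty, so the pattern is not negative. For very negative $\eps$ the set $P_\eps$ is empty, so it is not positive. Hence $\eps_*$ is finite.

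(ii) If the reflection $\iota$ maps $\overline P$ into $Q$, then $(P,Q)\prec(\iota Q,\iota P)$. The map $u_0\mapsto-u_0\circ\iota$ exchanges these two patterns, so the second is positive exactly when the first is negative. Both alternatives of Theorem \ref{thm.selection} therefore say that $(P,Q)$ is negative. The other statement follows by changing $u$ into $-u$.

(iii) Apply (ii) to the reflection that exchanges the two centres, and then Theorem \ref{thm.char}.
\end{proof}

\section{Appendix: proof of Theorem \ref{thm.profile}}

We have to solve \eqref{ode}. The equation is equivalent to the system
\[
\phi'=w+b\phi-\gamma c_*\phi^p,\qquad w'=-f(\phi),
\]
which is of class $C^1$. The equilibria with $\phi=\pm1$ are saddles. The origin is a source, with eigenvalues $k$ and $\kappa$. Along an arc where $\phi'<0$, we regard $W=-\phi'$ as a function of $\phi$. It satisfies
\begin{equation}\label{phase}
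\frac{dW}{d\phi}=\gamma a(\phi)-b-\frac{f(\phi)}W .
\end{equation}
By \eqref{phase}, $\phi'$ is bounded on any such arc contained in $\{|\phi|<1\}$, and then so is $\phi''$. If the arc is defined on a half-line, it follows that $\phi'\to0$ and that the orbit tends to an equilibrium.

\smallskip\noindent Step 1. \emph{Existence.} For $\gamma\ge0$, follow the branch of the unstable manifold of the saddle $\phi=1$ on which $\phi$ decreases. It depends continuously on $\gamma$. The derivative $\phi'$ cannot have a first zero while $0<\phi<1$, since there we would have $\phi''=-f(\phi)<0$. The orbit cannot reach the source or tend to it. So it crosses $\phi=0$ with $\phi'<0$, and exactly one of the following happens:
\begin{itemize}
\item[(a)] $\phi$ reaches $-1$, with $\phi'<0$ up to and including that point;
\item[(b)] $\phi'$ has a first zero at which $-1<\phi<0$, and hence $\phi''>0$;
\item[(c)] $\phi'<0$ on $\R$ and $\phi\to-1$.
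\end{itemize}
Conditions (a) and (b) are open in $\gamma$.

Let $\gamma=0$, and put $\mathcal F(\phi)=\int_0^\phi f$. The energy $\frac12|\phi'|^2+\mathcal F(\phi)$ increases strictly from the value $\mathcal F(1)=\max_{[-1,1]}\mathcal F$. This excludes (b) and (c), so (a) holds.

Next, suppose that $\phi$ reaches $-1/2$ while $\phi'<0$. By \eqref{phase}, $-\frac d{d\phi}\frac{W^2}2\le bW+k\kappa$, and $W(1)=0$. So $W\le C$ on $[-1/2,1]$, with $C$ independent of $\gamma$. Since $f<0$ on $(-1/2,0)$, integration of \eqref{phase} over this interval gives
\[
C\ge W(0)-W(-\tfrac12)\ge\gamma c_*2^{-p}-\tfrac b2 .
\]
This is false for large $\gamma$, and then (b) holds. As $[0,\infty)$ is connected, (c) holds for some $\gamma>0$. A translation gives $\phi(0)=0$.

\smallskip\noindent Step 2. \emph{Uniqueness.} Let $W_1,W_2$ correspond to solutions of \eqref{ode} with $\gamma_1\ge\gamma_2$. The difference $g=W_1-W_2$ vanishes at $\pm1$, and
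\[
\frac{dg}{d\phi}=(\gamma_1-\gamma_2)\,a(\phi)+\frac{f(\phi)}{W_1W_2}\,g\qquad\text{in }(-1,1).
\]
If $g>0$ at a point of $[0,1)$, then $g$ increases from there up to $\phi=1$, which is impossible. Likewise, if $g<0$ at a point of $(-1,0]$, then $g$ stays below that value down to $\phi=-1$, which is impossible. Thus $g(0)=0$ and $g\le0$ on $(0,1)$. If $\gamma_1>\gamma_2$, variation of constants from $\phi=0$ would give $g>0$ on $(0,1)$. Hence $\gamma_1=\gamma_2$ and $g\equiv0$. The normalization $\phi(0)=0$ then determines $\phi$.

\smallskip\noindent Step 3. \emph{The inequality $\gamma>\beta$.} Let $J=\phi'-k\phi+k\phi^p$. Since $c_*=k/\beta$ and $b=k+\kappa$, equation \eqref{ode} can be written as
\[
J'-\kappa J=-k\Big(\frac\gamma\beta-1\Big)(\phi^p)' .
\]
The function $J$ is bounded. Multiplying by $e^{-\kappa\xi}$ and integrating over $(0,\infty)$, we get
\[
\phi'(0)=J(0)=k\Big(\frac\gamma\beta-1\Big)\int_0^\infty e^{-\kappa\xi}(\phi^p)'\,d\xi .
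\]
Both $\phi'(0)$ and the integral are negative. Therefore $\gamma>\beta$. \qed

\end{document}
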